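\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, mathtools, bm, enumerate}
\usepackage[round]{natbib}
\usepackage[margin=.9in]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof of Echo-Chamber Formation\\ under Rational Inattention}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Li and Tan study players who divide a fixed amount of attention among two
biased primary sources and one another. Their main theorem says that echo
chambers form in the unique equilibrium when defaults are strongly preferred,
attention is scarce, or the population is large. We give a short, self-contained
proof. It treats the three limits together, and pure and mixed strategies
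together, by examining the incentives of one suitably chosen player. It also
yields an explicit condition for uniqueness, which is asymptotically sharp.
\end{abstract}

\section{Introduction}\label{sec_intro}

An echo chamber is a group whose members listen only to one another and to
sources that lean their way. Such behavior need not be irrational. \cite{che}
(CM19) show that a single Bayesian with limited attention may do best by
following a source biased toward the decision he already favors. \cite{hlt}
(HLT) ask whether this remains true when people can also learn from each other.

In HLT's game, each player must guess a binary state. He has a default decision,
under which mistakes are cheaper. He divides his attention among two primary
sources, each of which can reveal one state, and the other players, who relay
what they hear. Relaying creates a tension: a player may give up his default if
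the other side offers better-informed peers. HLT's Theorem 1 says that in a
symmetric society this temptation disappears in each of three limits, leaving an
echo-chamber equilibrium (ECE) as the only equilibrium.

HLT's proof runs through six lemmas. The first five classify the pure-strategy
equilibria and eliminate all but the ECE. The sixth excludes mixed equilibria.
It solves a system of indifference conditions and then follows sequences of
equilibria, limit by limit, through cases and subcases determined by the numbers
of mixing and non-mixing players.

Theorem \ref{thm_ece} recovers their result from one direct argument. Take any
equilibrium, and look at the side on which peers are worth more in total. Among
the $N$ players whose default is that side, pick the one who attracts the least
attention there. He accounts for very little of the side's value, so preference
and information both tell him to stay with his default, and he does so for sure.
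But a player who is on a side for sure attracts at least as much attention there
as anyone else. Hence \emph{everyone} attracts $O(1/N)$ attention on that side.
The value of a peer is of second order in the attention he attracts, so the side
is worth $O(1/N)$ in total. The other side is worth no more, and nobody has a
reason to give up his default.

This argument needs no classification of equilibria and no limiting sequences.
It produces a single inequality in the primitives that holds in all three of
HLT's limits. Proposition \ref{prop_sharp}, which is not needed for the theorem,
shows that the inequality is asymptotically the best possible.

\section{Model}\label{sec_model}

We work with HLT's symmetric society. The state $\omega\in\{-1,+1\}$ is drawn
uniformly. The set of players is $I=I_+\cup I_-$, with $|I_+|=|I_-|=N\geq 2$.
A player $i\in I_d$ has \emph{type}, or \emph{default}, $t_i=d$. Each player
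makes a decision in $\{-1,+1\}$. A correct decision costs nothing. A wrong one
costs $\beta\in(0,1)$ if it is his default and $1$ otherwise.

For each $d\in\{-1,+1\}$ there is a \emph{$d$-biased} primary source, which
announces the state when $\omega=-d$ and is otherwise silent. Player $i$'s
\emph{allocation} $\bm a_i$ gives attention $x_i^d\geq0$ to the $d$-biased source
and $a_i^j\geq 0$ to each player $j\neq i$, subject to
\[
x_i^{+}+x_i^{-}+\sum_{j\neq i}a_i^j\leq\tau .
\]
Here $\tau$ is the common \emph{bandwidth}. Players also share a
\emph{visibility} $\lambda$. Play has three stages.
\begin{enumerate}
\item Players choose allocations simultaneously and independently, possibly at
random, without knowing $\omega$.
\item Each player $j$ hears the announcement directly with probability
$1-\exp(-x_j^{-\omega})$. If he does, it is relayed to each $i\neq j$ with
probability $1-\exp(-\lambda a_i^j)$. All transmissions are independent.
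\item Players make their decisions.
\end{enumerate}
An \emph{equilibrium} is a perfect Bayesian equilibrium, pure or mixed,
identified with its play on the path. It is an \emph{ECE} if every player $i$
attends only to the $t_i$-biased source and to players of type $t_i$.

As in HLT, we assume throughout that $\lambda>1$ and
$\tau>\phi\coloneqq\log\frac{\lambda}{\lambda-1}$. We write
\[
\Delta\coloneqq\tau-\phi>0,\qquad b\coloneqq\log(1/\beta)>0 .
\]

\section{Preliminaries}\label{sec_preliminary}

\subsection{Individual player's problem}

A player who receives a message knows the state and incurs no loss. Silence has
positive probability under every profile, so Bayes' rule fixes the belief that
follows it. A player therefore chooses a \emph{plan} $(\bm a_i,d)$, consisting of
an allocation and a decision after silence. We call it a \emph{$d$-plan}. An
equilibrium is a profile of distributions over plans, each concentrated on plans
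that minimize expected loss.

Fix any strategy profile, and define
\[
y_j^d\coloneqq-\log\mathbb E\left[\exp(-x_j^d)\right]\in[0,\tau].
\]
In state $-d$, player $j$ misses the direct announcement with probability
$\exp(-y_j^d)$. If $j$ does not randomize, then $y_j^d=x_j^d$. A $d$-plan errs
exactly when $\omega=-d$ and no message arrives. By independence, its expected
loss is
\[
L_i=\frac12\,\beta^{\mathbf 1\{d=t_i\}}\,e^{-x_i^d}
\prod_{j\neq i}\left[e^{-y_j^d}+\bigl(1-e^{-y_j^d}\bigr)e^{-\lambda a_i^j}\right].
\]
Let $u(a,y)\coloneqq-\log\left[e^{-y}+(1-e^{-y})e^{-\lambda a}\right]-a$ be the
net gain from moving attention $a$ from the primary source to a peer. Minimizing
$L_i$ is the same as maximizing the \emph{score}
\begin{equation}\label{eq_score}
-\log(2L_i)-\tau
= b\,\mathbf 1\{d=t_i\}+\sum_{j\neq i}u(a_i^j,y_j^d)
-\Bigl(\tau-x_i^d-\sum_{j\neq i}a_i^j\Bigr).
\end{equation}
The last bracket is \emph{wasted} attention, which is either unused or spent on
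the $(-d)$-biased source. An optimal plan wastes nothing, since any waste could
be added to $x_i^d$.

\subsection{Concepts and notation}

We will measure the value of a peer as a function of the attention $h\geq0$ that
he attracts. The relevant function is
\[
v(h)\coloneqq\log\frac{\lambda-1+e^{\lambda h}}{\lambda}-h .
\]
With $p=e^{\lambda h}/(\lambda-1+e^{\lambda h})$, we have $v'=\lambda p-1$ and
$v''=\lambda^2p(1-p)$. Thus $v(0)=v'(0)=0$ and $0<v''\leq\lambda^2/4$, which
gives the following.

\begin{obs}\label{obs_v}
On $[0,\infty)$, the function $v$ is strictly increasing and convex, and
$0\leq v(h)\leq\lambda^2h^2/8$.
\end{obs}

\begin{defn}\label{defn_canonical}
Given a strategy profile, let $h_j^d\geq0$ be the unique solution of
\begin{equation}\label{eq_h}
h_j^d+v(h_j^d)=\max\{y_j^d-\phi,\,0\},
\end{equation}
and let $H^d\coloneqq\sum_{j\in I}h_j^d$ and
$V^d\coloneqq\sum_{j\in I}v(h_j^d)$. Player $i$'s \emph{canonical $d$-plan} is
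the $d$-plan with
\[
a_i^j=h_j^d\ \text{ for all } j\neq i,\qquad
x_i^d=\tau-H^d+h_i^d,\qquad x_i^{-d}=0 .
\]
\end{defn}

\section{Results}\label{sec_results}

\subsection{Preliminary lemmas}

We use two lemmas, both proved in Appendix \ref{sec_proof_lemmas}. The first
says that $h_j^d$ is the attention that $j$ attracts on side $d$, and that
$v(h_j^d)$ is what he is worth there. So $V^d$ is the total value of side $d$.

\begin{lem}\label{lem_reply}
Fix any strategy profile and any $d$.
\begin{enumerate}[(i)]
\item The function $u(\cdot,y_j^d)$ is concave on $[0,\infty)$. Its unique
maximizer is $h_j^d$, and its maximum is $v(h_j^d)$.
\item If $H^d\leq\tau$, then player $i$'s canonical $d$-plan is feasible and is
his unique best $d$-plan. Its score is
$b\,\mathbf 1\{d=t_i\}+V^d-v(h_i^d)$.
\end{enumerate}
\end{lem}

The second lemma is the bandwidth constraint written in these terms.

\begin{lem}\label{lem_budget}
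In every equilibrium, for every $d$ and every player $j$,
\[
H^d+v(h_j^d)\leq\Delta ,
\]
with equality if $j$ uses a $d$-plan with probability one.
\end{lem}

In particular $H^d\leq\Delta<\tau$, so Lemma \ref{lem_reply}(ii) applies in every
equilibrium. The equality case says that a player who is on side $d$ for sure
attracts at least as much attention there as anyone else.

\subsection{Echo-chamber formation}

Let $z\in(0,\Delta/N)$ be the unique solution of $Nz+v(z)=\Delta$. In the
\emph{echo-chamber profile}, each player $i$ pays attention $z$ to each of the
other $N-1$ players of his type, pays the remaining $\tau-(N-1)z$ to the
$t_i$-biased source, and chooses $t_i$ after silence.

\begin{thm}\label{thm_ece}
The echo-chamber profile is the unique equilibrium, pure or mixed, whenever
\begin{equation}\label{eq_condition}
b>N\,v(\Delta/N).
\end{equation}
In particular, with the other parameters held fixed, an ECE is eventually the
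unique equilibrium in each of the following limits:
\begin{enumerate}[(i)]
\item $\beta\downarrow0$;
\item $\Delta\downarrow0$, through a fall in either $\tau$ or $\lambda$;
\item $N\to\infty$.
\end{enumerate}
\end{thm}

The second assertion is HLT's Theorem 1. The first says how far one has to go
in each limit, and it allows several parameters to move at once.

\begin{example}
For $\lambda=2$ we have $v=\log\cosh$, and \eqref{eq_condition} reads
$\beta\cosh^N(\Delta/N)<1$. When $\tau=2$, this holds for all $\beta\leq0.67$ if
$N=2$, and for all $\beta\leq0.99$ if $N=100$.
\end{example}

\subsection{Proof of Theorem \ref{thm_ece}}\label{sec_proof}

Assume \eqref{eq_condition}.

\paragraph{Step 1. In every equilibrium, all players choose their defaults after
silence.}
Pick $d$ with $V^d\geq V^{-d}$. Since $H^d\leq\Delta$, one of the $N$ players of
type $d$, say $i$, has $h_i^d\leq\Delta/N$. His canonical $d$-plan scores
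\[
b+V^d-v(h_i^d)\;\geq\; b+V^d-v(\Delta/N)\;>\;V^d\;\geq\;V^{-d},
\]
whereas none of his $(-d)$-plans scores more than $V^{-d}$. So $i$ uses a
$d$-plan with probability one. By Lemma \ref{lem_budget}, every player $j$ then
satisfies $v(h_j^d)\leq\Delta-H^d=v(h_i^d)$, and hence $h_j^d\leq\Delta/N$.
Because $v$ is convex and $v(0)=0$,
\[
V^{-d}\;\leq\; V^d\;=\;\sum_{j\in I}v(h_j^d)
\;\leq\;\frac{v(\Delta/N)}{\Delta/N}\,H^d\;\leq\; N\,v(\Delta/N)\;<\;b .
\]
By Lemma \ref{lem_reply}(ii), every player can score at least $b$ with his
default, and scores less than $b$ with the other decision.

\paragraph{Step 2. Only the echo-chamber profile can be an equilibrium.}
By Step 1 and Lemma \ref{lem_reply}(ii), each player $j$ uses his canonical
$t_j$-plan with probability one. Fix $d$. Players of type $-d$ have $x_j^d=0$, so
$h_j^d=0$. Players of type $d$ have $v(h_j^d)=\Delta-H^d$ by Lemma
\ref{lem_budget}, so they share a common value $h$, which satisfies
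$Nh+v(h)=\Delta$. Thus $h=z$, and the canonical plans form the echo-chamber
profile.

\paragraph{Step 3. The echo-chamber profile is an equilibrium.}
Under this profile, a player $j$ of type $d$ has
$y_j^d=\tau-(N-1)z=\phi+z+v(z)$ and $y_j^{-d}=0$. By \eqref{eq_h}, $h_j^d=z$ and
$h_j^{-d}=0$. Hence $H^+=H^-=Nz<\tau$, and each player is using the canonical
plan for his default. By Lemma \ref{lem_reply}(ii), this plan is the best one
with that decision, and it scores at least $b$. The best plan with the other
decision scores $Nv(z)<Nv(\Delta/N)<b$.

\medskip
Finally, Observation \ref{obs_v} shows that \eqref{eq_condition} holds whenever
\[
\log\frac1\beta>\frac{\lambda^2\Delta^2}{8N}.
\]
In limit (i) the left-hand side diverges. In limits (ii) and (iii) the right-hand
side tends to zero. \qed

\section{Extension}\label{sec_extension}

We next ask how much is lost in condition \eqref{eq_condition}. Let $b^*$ be the
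infimum of the numbers $c\geq0$ such that the echo-chamber profile is the unique
equilibrium for every $b>c$. Theorem \ref{thm_ece} gives
$b^*\leq Nv(\Delta/N)$.

\begin{prop}\label{prop_sharp}
If $v(z)\leq\lambda^{-2}$ and $b=Nv(z)$, then the game has an equilibrium that is
not an ECE. Consequently, for fixed $\lambda$ and as $\Delta/N\to0$,
\[
b^*\;\sim\;N\,v(\Delta/N)\;\sim\;\frac{(\lambda-1)\Delta^2}{2N}.
\]
\end{prop}

In this equilibrium, one type forms an echo chamber and the other type mixes
between the two sides. Mixing leaves the latter players too poorly informed on
either side to be worth listening to. They are therefore indifferent between
keeping their default alone and listening in on the opposite chamber. The proof
is in Appendix \ref{sec_proof_prop}.

\section{Related literature}\label{sec_literature}

\paragraph{Rational inattention.} Attention to biased Poisson sources was studied
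by CM19 for a single agent. The game and the three limits of Theorem
\ref{thm_ece} are due to HLT, whose proof is the only earlier one we know.
Several of our ingredients are theirs, although we prove everything we use.
Lemma \ref{lem_reply} is their first-order analysis, with the value of a peer
expressed through the attention he attracts. They also observe that this value is
of second order, and that a mixed strategy matters only through the probability
of being directly informed. Lemma \ref{lem_budget} condenses two arguments from
their Appendix A.2, one showing that all bandwidth multipliers equal one and the
other comparing the constraints of a mixing and a non-mixing player. That
appendix also uses the bandwidth to bound the number of valuable mixing players.

What we add is the choice of side and player in Step 1. It bounds the value of
both sides in an arbitrary equilibrium before anything is known about who joins
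which side. This replaces HLT's classification of pure equilibria and their case
analysis of mixed ones, and it leads to condition \eqref{eq_condition} and
Proposition \ref{prop_sharp}. We do not revisit their results on comparative
statics, asymmetric societies, or efficiency.

\paragraph{Aggregative games.} Step 2 expresses each $h_j^d$ through the
aggregate $H^d$ and then solves one equation. This is the standard method for
aggregative games; see \cite{selten} and \cite{corneshartley}. The quadratic
bound in Observation \ref{obs_v} is the lemma of \cite{hoeffding} for a two-point
distribution, with its usual proof.

\appendix

\section{Proofs of Lemmas \ref{lem_reply} and \ref{lem_budget}}
\label{sec_proof_lemmas}

We fix $d$ and omit it from superscripts.

\paragraph{Proof of Lemma \ref{lem_reply}.}
(i) Write $y=y_j$. The derivative
\[
\frac{\partial u}{\partial a}(a,y)
=\frac{\lambda(e^y-1)}{e^{\lambda a}+e^y-1}-1
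\]
is nonincreasing in $a$ and has the sign of $(\lambda-1)(e^y-1)-e^{\lambda a}$.
Note that $(\lambda-1)(e^\phi-1)=1$. If $y\leq\phi$, the unique maximizer is
therefore $0=h_j$, and the maximum is $0=v(0)$. If $y>\phi$, the unique maximizer
is the $h>0$ with $e^{\lambda h}=(\lambda-1)(e^y-1)$. Substituting this into $v$
and $u$ gives
\[
h+v(h)=\log\frac{(\lambda-1)e^y}{\lambda}=y-\phi,\qquad
u(h,y)=-\log\Bigl[e^{-y}\Bigl(1+\frac1{\lambda-1}\Bigr)\Bigr]-h=y-\phi-h .
\]
Hence $h=h_j$ and $u(h,y)=v(h_j)$.

(ii) The canonical plan is feasible because $\tau-H+h_i\geq0$. By (i), it is the
only $d$-plan that maximizes every term of the sum in \eqref{eq_score} and wastes
nothing. Its score is $b\,\mathbf 1\{d=t_i\}+\sum_{j\neq i}v(h_j)$. \qed

\paragraph{Proof of Lemma \ref{lem_budget}.}
It suffices to prove the inequality for a player $k$ with the largest $h_k$. If
$h_k=0$, then $H=0$ and the inequality is immediate. Otherwise
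$y_k=\phi+h_k+v(h_k)$ by \eqref{eq_h}. Since $\mathbb E[e^{-x_k}]=e^{-y_k}$, the
event $x_k\geq y_k$ has positive probability. So $k$ has an optimal plan with
$x_k\geq y_k>0$.

Optimal plans waste nothing, so this one is a $d$-plan that uses the whole
bandwidth. Because $x_k>0$, any small change in $a_k^j$ can be offset by a change
in $x_k$. By \eqref{eq_score}, each $a_k^j$ is then a local maximizer of the
concave function $u(\cdot,y_j)$ on $[0,\infty)$, and so equals $h_j$. Therefore
\[
\tau=x_k+H-h_k\;\geq\;y_k+H-h_k=\phi+H+v(h_k),
\]
which is the desired inequality.

It follows that $H\leq\Delta<\tau$. If $j$ uses a $d$-plan with probability one,
then by Lemma \ref{lem_reply}(ii) it is the canonical one, so
$y_j=\tau-H+h_j\geq\phi$. Equation \eqref{eq_h} now reads
$h_j+v(h_j)=\Delta-H+h_j$, which is the desired equality. \qed

\section{Proof of Proposition \ref{prop_sharp}}\label{sec_proof_prop}

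Let the players in $I_+$ act as in the echo-chamber profile. Let each player in
$I_-$ randomize between two plans. With probability $1/\lambda$, he pays $\tau$
to the $(-1)$-biased source and chooses $-1$ after silence. Otherwise, he pays
$z$ to each member of $I_+$, pays $\tau-Nz=\phi+v(z)$ to the $(+1)$-biased
source, and chooses $+1$ after silence.

As in Step 3, $h_j^+=z$ and $h_j^-=0$ for $j\in I_+$. For $j\in I_-$, using
$1-e^{-\phi}=1/\lambda$ and $v(z)\leq\lambda^{-2}$,
\[
1-e^{-y_j^-}=\frac{1-e^{-\tau}}{\lambda}\leq\frac1\lambda,\qquad
1-e^{-y_j^+}=\Bigl(1-\frac1\lambda\Bigr)\bigl(1-e^{-\phi-v(z)}\bigr)
\leq\Bigl(1-\frac1\lambda\Bigr)\Bigl(\frac1\lambda+v(z)\Bigr)\leq\frac1\lambda .
\]
So $y_j^+,y_j^-\leq\phi$ and $h_j^+=h_j^-=0$. It follows that $H^+=Nz<\tau$,
$V^+=Nv(z)=b$ and $H^-=V^-=0$, and that every plan in use is canonical. By Lemma
\ref{lem_reply}(ii), a member of $I_+$ scores at least $b$ with decision $+1$ and
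at most $0$ with decision $-1$. A member of $I_-$ scores $b$ with either of his
two plans and cannot do better. The profile is therefore an equilibrium, and it
is not an ECE.

Now fix $\lambda$ and let $\Delta/N\to0$. Then $z\to0$, so eventually
$v(z)\leq\lambda^{-2}$ and
\[
Nv(z)\leq b^*\leq Nv(\Delta/N).
\]
Since $z+v(z)/N=\Delta/N$ and $v(z)=O(z^2)$, we have $z\sim\Delta/N$. Since
$v(0)=v'(0)=0$ and $v''(0)=\lambda-1$, we have $v(h)\sim(\lambda-1)h^2/2$ as
$h\to0$. Both bounds are thus asymptotic to $(\lambda-1)\Delta^2/(2N)$. \qed

\end{document}
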